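\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,cite}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Large equidistant constant dimension codes have a centre}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} A constant dimension code (CDC) is equidistant if all pairs of codewords are at the same subspace distance $2s$. We prove that, over every field $\F_q$, an equidistant CDC with at least $200q^{2s}$ codewords has a centre, that is, a subspace at distance exactly $s$ from every codeword. Such a code is assembled from two partial spreads, so all equidistant CDCs of this size are classified. The threshold does not depend on the dimension $k$ of the codewords, whereas the classical sunflower bound has order $q^{2k-2}$. A binary construction with $4^{s-1}$ codewords shows that the threshold is optimal up to a constant factor for $q=2$. It follows that Deza's conjecture on $k$-subspaces pairwise meeting in dimension $t$ is true for every $q$ when $2t\geq k+8$, and is false for $q=2$ whenever $2\leq 2t\leq k-3$. For all $k>t\geq1$, the largest such binary code that is not a sunflower has size $2^k+4^{k-t}$ up to an absolute constant factor.
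\vskip12pt

\noindent {\bf Keywords}: constant dimension code, equidistant code, sunflower bound, partial spread, rank-metric code.

\section{Introduction}

K\"otter and Kschischang \cite{kk} showed that errors in random network coding can be corrected by sending subspaces in place of vectors. Their work raised two questions: how large can a code of subspaces be, and what do the largest codes look like?

Let $q$ be a prime power and $V=\F_q^n$. Write $\mathcal G_q(n,k)$ for the set of $k$-dimensional subspaces of $V$. The {\em subspace distance}
$$d_S(U,W)=\dim U+\dim W-2\dim(U\cap W)$$
is a metric on the set of all subspaces of $V$. A {\em constant dimension code} (CDC) is a subset of $\mathcal G_q(n,k)$, and $A_q(n,d,k)$ is the largest size of a CDC whose distances are all at least $d$.

The standard source of large CDCs is {\em lifting} \cite{skk}. A $k\times(n-k)$ matrix $A$ is sent to $W_A=\{(u,uA):u\in\F_q^k\}$, and
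\begin{equation}\label{eq:lift}
d_S(W_A,W_B)=2\,{\rm rank}(A-B).
\end{equation}
Lifted maximum rank distance (MRD) codes are the basis of the multilevel construction \cite{es09}. They are also the basis of the parallel multilevel constructions of Liu, Chang and Feng \cite{lcf}, who use rank-metric codes with given ranks and propose these for further study. Such constructions give lower bounds. Exact values are known in far fewer cases (see \cite{hk,kss}), and descriptions of all large codes are rarer still. This paper gives such a description for codes in which a single distance occurs.

A set of $s$-subspaces that pairwise meet trivially is a {\em partial $s$-spread}. We use the well-known bounds
\begin{equation}\label{eq:spread}
q^{m-s}<A_q(m,2s,s)\leq\frac{q^m-1}{q^s-1}\qquad(m\geq 2s).
\end{equation}
The lower bound comes from a lifted MRD code together with one further subspace. The upper bound counts nonzero vectors and is attained when $s$ divides $m$.

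\subsection{Equidistant codes and the sunflower bound}

A code $\C\subseteq\mathcal G_q(n,k)$ is {\em $t$-intersecting}, or {\em equidistant}, if $\dim(U\cap W)=t$ for all distinct $U,W\in\C$. Throughout the paper we put
$$s=k-t\geq1,$$
so that the common distance is $2s$. The code is a {\em sunflower} if all pairwise intersections are the same subspace. A sunflower is a partial $s$-spread in a quotient of $V$, and can be arbitrarily large when $n$ grows.

For $1\leq t<k$, let $N_q(k,t)$ be the largest size of a $t$-intersecting code of $k$-subspaces, in any ambient space, that is not a sunflower. Deza's theorem on set systems \cite{deza74}, applied to the point sets of the codewords, gives the following bound.

\begin{theorem}[Sunflower bound, see \cite{er}]\label{thm:old}
$$N_q(k,t)\leq\left(\frac{q^k-q^t}{q-1}\right)^2+\frac{q^k-q^t}{q-1}+1.$$
\end{theorem}

The right-hand side has order $q^{2k-2}$ for every $t$. Etzion and Raviv \cite{er} record a much stronger statement, which they attribute to Deza.

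\begin{conjecture}\label{conj}
$N_q(k,t)\leq (q^{k+1}-1)/(q-1)$.
\end{conjecture}

The conjecture is known to fail for the small parameters $(q,k,t)=(2,3,1)$ \cite{er,bp}. Theorem \ref{thm:old} was improved for $t=1$ in \cite{brsv,bdd}, without lowering the coefficient $2$ of $k$ in the exponent. The case $s=1$ is classical, and Eisfeld \cite{eisfeld} studied $s=2$. Gorla and Ravagnani \cite{gr} proved that, over sufficiently large fields and for most parameters, an equidistant code of maximum size is a sunflower or the orthogonal of one.

In Hamming space Deza proved a statement that involves only the distance. If a binary equidistant code of distance $2s$ has more than $s^2+s+2$ words, then some word lies at distance $s$ from all of them \cite{deza73,deza74}. Accordingly, we call a subspace $Z\subseteq V$, of any dimension, a {\em centre} of $\C$ if
$$d_S(W,Z)=s\quad\text{for all }W\in\C.$$
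Applying Deza's result to point sets loses the dependence on $s$, because two codewords differ in about $q^{k-1}$ points even when $s=1$.

\subsection{Our contribution}

Section 2 describes all equidistant codes that have a centre (Construction \ref{con:centre} and Proposition \ref{prop:class}). Each comes from a pair of partial spreads, and sunflowers and their orthogonals are the two extreme cases.

Section 3 proves the main result, the analogue of Deza's theorem for subspaces (Theorem \ref{thm:main}):
\begin{center}
{\em every equidistant CDC of distance $2s$ with at least $200q^{2s}$ codewords\\ has a unique centre.}
\end{center}
There is no condition on $q$, $n$ or $k$. The proof starts from the second moment inequality that underlies Deza's argument. Deza applies it to one point at a time. We apply it to complements of hyperplanes, with each vector weighted by the number of codewords containing it.

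Section 4 constructs binary equidistant codes of size $4^{s-1}$ for all $s\geq2$ and $t\geq1$ (Construction \ref{con:binary}). For $s\geq4$ they have no centre. So for $q=2$ the threshold in the main theorem is optimal up to a factor $800$, and for $t=1$ the sunflower bound is optimal up to a factor $16$.

Section 5 draws the consequences.
\begin{itemize}
\item[(1)] If $q^{2t-k}\geq200$, then $N_q(k,t)=A_q(k+s,2s,s)$ and Conjecture \ref{conj} holds (Theorem \ref{thm:N}).
\item[(2)] $N_2(k,t)$ has order $2^k+4^{k-t}$ for all $k$ and $t$. In the binary case the conjecture therefore changes from false to true at $t=k/2$, up to an additive constant (Corollary \ref{cor:binary}).
\item[(3)] If $n\geq\max\{2k,\,3k-2t+8\}$, then the largest equidistant codes in $\mathcal G_q(n,k)$ are sunflowers or their orthogonals, over every field (Theorem \ref{thm:optimal}).
\item[(4)] Over every finite field, a linear space of matrices of constant rank $s$ and dimension at least $2s+8$ is a compression space (Theorem \ref{thm:rank}).
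\end{itemize}
Some numerical values are given in the Appendix. We do not obtain new bounds on the unrestricted function $A_q(n,d,k)$. For $q\geq3$ and $q^{2t-k}<200$ we do not decide Conjecture \ref{conj}.

\section{Codes with a centre}

\begin{construction}\label{con:centre}
Let $i,j\geq0$ with $i+j=s$, and let $Z\subseteq V$ be a subspace of dimension $k+i-j$. Suppose that we are given
\begin{itemize}
\item[$(1)$] subspaces $Y_1,\ldots,Y_M$ of codimension $i$ in $Z$, with $Y_a+Y_b=Z$ for $a\neq b$;
\item[$(2)$] $j$-subspaces $B_1,\ldots,B_M$ of $V/Z$, with $B_a\cap B_b=0$ for $a\neq b$.
\end{itemize}
For each $a$ choose any subspace $W_a$ with $W_a\cap Z=Y_a$ and $(W_a+Z)/Z=B_a$. Then $\{W_1,\ldots,W_M\}$ is a $t$-intersecting code in $\mathcal G_q(n,k)$ with centre $Z$.
\end{construction}

\proof We have $\dim W_a=(k-j)+j=k$ and $d_S(W_a,Z)=i+j=s$. For $a\neq b$, condition (2) forces $W_a\cap W_b\subseteq Z$. Hence $W_a\cap W_b=Y_a\cap Y_b$, and by (1) this has dimension $\dim Z-2i=t$. \qed

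We call $(i,j)$ the {\em type} of the code. Condition (1) says that the annihilators of the $Y_a$ form a partial $i$-spread in the dual space of $Z$. Type $(0,s)$ gives the sunflowers. Type $(s,0)$ gives the codes contained in a $(k+s)$-subspace, which are the orthogonals of sunflowers.

\begin{proposition}\label{prop:class}
Every $t$-intersecting code $\C\subseteq\mathcal G_q(n,k)$ with a centre $Z$ arises from Construction $\ref{con:centre}$. In particular, $Z$ contains the intersection of any two distinct codewords. If the type is $(i,j)$ with $i\geq1$, then
\begin{equation}\label{eq:size}
|\C|\leq\frac{q^{k+i-j}-1}{q^i-1}<2q^{k-j}.
\end{equation}
\end{proposition}

\proof For $W\in\C$ put $i=\dim Z-\dim(W\cap Z)$ and $j=k-\dim(W\cap Z)$. Then $i+j=s$ and $i-j=\dim Z-k$, so $i$ and $j$ do not depend on $W$. For distinct $U,W\in\C$,
$$t=\dim(U\cap W)\geq\dim(U\cap W\cap Z)\geq 2(k-j)-\dim Z=t.$$
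Equality holds throughout, so $U\cap W\subseteq Z$ and $(U\cap Z)+(W\cap Z)=Z$. This is condition (1).

It also follows that $Z\subseteq U+W$, and $(U+W)/Z$ has dimension $k+s-\dim Z=2j$. So the images of $U$ and $W$ in $V/Z$ meet trivially, which is condition (2). Finally, \eqref{eq:size} counts the nonzero vectors covered by a partial $i$-spread in the dual of $Z$. \qed

\section{Existence of a centre}

\begin{theorem}\label{thm:main}
Let $\C\subseteq\mathcal G_q(n,k)$ be a $t$-intersecting code and $s=k-t$. If $|\C|\geq200q^{2s}$, then $\C$ has a centre, and the centre is unique.
\end{theorem}

We first find a subspace that is close to the codewords on average. We then show that it is at distance exactly $s$ from more than half of them, and finally from all of them.

\subsection{Preliminaries}

Let $M=|\C|$. For $X\subseteq V$ we write $|X|$ for the number of vectors in $X$ and $\one_X$ for its indicator function. Real functions on $V$ carry the inner product $\langle g,h\rangle=\sum_{x\in V}g(x)h(x)$. In probabilities and expectations, $U$ and $W$ are independent uniformly random codewords. Put
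$$f(x)=\Pr[x\in W],\qquad \sigma=\frac{q^k-q^t}{M},\qquad\kappa=q^t+\sigma.$$
For $X\subseteq V$ define
$$\mu(X)=\sum_{x\in X}f(x)=\E\,|W\cap X|,\qquad
\nu(X)=\sum_{x\in X}f(x)^2=\E\,\mu(W\cap X).$$
Since the code is $t$-intersecting,
\begin{equation}\label{eq:basic}
\mu(V)=q^k,\qquad \mu(W)=\kappa\ \text{ for every }W\in\C,\qquad \nu(V)=\kappa.
\end{equation}

\begin{lemma}\label{lem:miss}
For every $X\subseteq V$ we have $\Pr[W\cap X=\emptyset]\cdot\nu(X)\leq\sigma$.
\end{lemma}

\proof By \eqref{eq:basic}, $\langle\one_U-f,\one_W-f\rangle=|U\cap W|-\kappa$ for all $U,W\in\C$. So the Gram matrix of the $M$ functions $\one_W-f$ is $(q^k-q^t)(I-J/M)$, where $J$ is the all-one matrix. Its eigenvalues are at most $q^k-q^t=M\sigma$. Hence every function $g$ satisfies
\begin{equation}\label{eq:variance}
\E\,\langle\one_W-f,g\rangle^2\leq\sigma\|g\|^2.
\end{equation}
Take $g=f\one_X$, so that $\|g\|^2=\langle f,g\rangle=\nu(X)$. If $W\cap X=\emptyset$, then $\langle\one_W-f,g\rangle=-\nu(X)$. Therefore \eqref{eq:variance} gives $\Pr[W\cap X=\emptyset]\,\nu(X)^2\leq\sigma\nu(X)$. \qed

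\begin{lemma}\label{lem:sum}
Let $T\subseteq S$ be subspaces of $V$, and write $T_W=T+(W\cap S)$. Then
$$\E\left[\frac{|T|}{|T_W|}\,\nu(S\setminus T_W)\right]\leq2\sigma.$$
\end{lemma}

\proof Choose $\xi$ uniformly among the linear functionals on $S$ that vanish on $T$, and let $X_\xi=\{x\in S:\xi(x)\neq0\}$.

Fix $W\in\C$. Then $W\cap X_\xi=\emptyset$ if and only if $\xi$ vanishes on $T_W$, and this has probability $|T|/|T_W|$. Given this event, $X_\xi$ contains no vector of $T_W$, and it contains each vector of $S\setminus T_W$ with probability $1-1/q$. Averaging Lemma \ref{lem:miss} for $X=X_\xi$ over $\xi$ therefore gives
$$\Big(1-\frac1q\Big)\,\E\left[\frac{|T|}{|T_W|}\,\nu(S\setminus T_W)\right]\leq\sigma,$$
and $1-1/q\geq1/2$. \qed

The case where $S=V$ and $T$ is a codeword explains the threshold $q^{2s}$. In that case the lemma implies that the intersection of two random codewords lies in the sum of two further random codewords with probability $1-O(q^{2s}/M)$.

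\subsection{An approximate centre}

\begin{proposition}\label{prop:approx}
If $M\geq200q^{2s}$, then some subspace $Z\subseteq V$ satisfies
$$\frac{\mu(Z)^2}{|Z|}\geq\frac35\,q^t.$$
\end{proposition}

\proof Let $\Gamma$ be the maximum of $\mu(Z)^2/|Z|$ over all subspaces $Z$. Put $\lambda=q^{-s}/10$, and choose a subspace $S$ that maximizes $\nu(S)-\lambda\mu(S)$. Write $m=\mu(S)$; note that $m\geq f(0)=1$. Comparing $S$ with $V$ gives
\begin{equation}\label{eq:nuS}
\nu(S)\geq\kappa-\lambda q^k.
\end{equation}
Now compare $S$ with a subspace $S'\subseteq S$. We have
$$\mu(S')\leq\sqrt{\Gamma|S'|}\leq\frac m2+\frac{\Gamma|S'|}{2m},$$
so the choice of $S$ gives
\begin{equation}\label{eq:max}
\nu(S\setminus S')\geq\lambda\big(m-\mu(S')\big)\geq\frac\lambda2\left(m-\frac{\Gamma|S'|}{m}\right).
\end{equation}

Write $U_S=U\cap S$ and $W_S=W\cap S$. For each $U\in\C$ apply Lemma \ref{lem:sum} with $T=U_S$, and insert \eqref{eq:max} with $S'=U_S+W_S$. Since $|U_S|/|U_S+W_S|=|U_S\cap W_S|/|W_S|$, averaging over $U$ yields
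$$2\sigma\geq\frac\lambda2\,\E\left[m\,\frac{|U_S\cap W_S|}{|W_S|}-\frac{\Gamma|U_S|}{m}\right].$$
Here $\E|U_S|=m$, and for fixed $W$ the mean of $|U_S\cap W_S|$ is $\mu(W_S)$. Thus
\begin{equation}\label{eq:Gamma}
\Gamma\geq m\,\E\left[\frac{\mu(W_S)}{|W_S|}\right]-\frac{4\sigma}{\lambda}.
\end{equation}

To bound the first term, apply the Cauchy--Schwarz inequality with $m=\E|W_S|$. Then use $\mu(W_S)\leq\mu(W)=\kappa$ and $\E\,\mu(W_S)=\nu(S)$:
$$m\,\E\left[\frac{\mu(W_S)}{|W_S|}\right]\geq\Big(\E\sqrt{\mu(W_S)}\Big)^2\geq\frac{\nu(S)^2}{\kappa}\geq2\nu(S)-\kappa.$$
Together with \eqref{eq:nuS} and \eqref{eq:Gamma}, this gives
$$\Gamma\geq\kappa-2\lambda q^k-\frac{4\sigma}{\lambda}.$$
Finally, $\kappa\geq q^t$, $2\lambda q^k=q^t/5$ and $4\sigma/\lambda\leq40q^{k+s}/M\leq q^t/5$. \qed

\subsection{From an approximate centre to a centre}

For a subspace $Z$ let $\phi_Z=\one_Z/\sqrt{|Z|}$. This is a unit vector, and for any two subspaces
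\begin{equation}\label{eq:phi}
\langle\phi_Z,\phi_{Z'}\rangle=\frac{|Z\cap Z'|}{\sqrt{|Z||Z'|}}=q^{-d_S(Z,Z')/2}.
\end{equation}

\begin{lemma}\label{lem:mean}
Suppose that $W_1,\ldots,W_r$ are distinct codewords at distance $s$ from a subspace $Z$. Then
$$\left\|\frac1r\sum_{a=1}^r\phi_{W_a}-q^{-s/2}\phi_Z\right\|^2\leq\frac1r.$$
\end{lemma}

\proof Let $h=\frac1r\sum_a\phi_{W_a}$. By \eqref{eq:phi}, $\|h\|^2=q^{-s}+(1-q^{-s})/r$ and $\langle h,\phi_Z\rangle=q^{-s/2}$. So the left-hand side equals $(1-q^{-s})/r$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main} \ } Take $Z$ from Proposition \ref{prop:approx}, and for $W\in\C$ put
$$c_W=\frac{|W\cap Z|}{\sqrt{q^t|Z|}}=q^{(s-d_S(W,Z))/2}.$$
By the choice of $Z$,
\begin{equation}\label{eq:mean}
\E\,c_W\geq\sqrt{3/5}>0.77.
\end{equation}

\underline{Step 1.} We show that more than half of the codewords are at distance $s$ from $Z$. By the triangle inequality, $d_S(U,Z)+d_S(W,Z)\geq2s$ for distinct $U,W\in\C$.

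Suppose that no codeword is at distance $s$ from $Z$. At most one codeword is at a smaller distance, and it has $c_W\leq q^{s/2}$. All the others have $c_W\leq q^{-1/2}<0.71$. Then $\E\,c_W<0.71+q^{s/2}/M<0.72$, contrary to \eqref{eq:mean}.

So some codeword is at distance $s$ from $Z$, and hence all are at distance at least $s$. The distances $d_S(W,Z)$ all have the parity of $k+\dim Z$. Therefore each $W\in\C$ satisfies either $d_S(W,Z)=s$ and $c_W=1$, or $d_S(W,Z)\geq s+2$ and $c_W\leq1/2$. By \eqref{eq:mean}, the number $r$ of codewords of the first kind exceeds $M/2$.

\underline{Step 2.} We show that there is no codeword of the second kind. Let $h$ be the mean of $\phi_U$ over the $r$ codewords $U$ of the first kind, and suppose that $W$ is of the second kind. By \eqref{eq:phi},
$$\langle h-q^{-s/2}\phi_Z,\phi_W\rangle\geq q^{-s}-q^{-s-1}\geq\tfrac12q^{-s}.$$
By Lemma \ref{lem:mean} and the Cauchy--Schwarz inequality, the left-hand side is at most $r^{-1/2}$. Hence $r\leq4q^{2s}$, which contradicts $r>M/2$. So $Z$ is a centre.

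\underline{Step 3.} Let $Z'$ be any centre. Lemma \ref{lem:mean}, applied to the whole code with $Z$ and with $Z'$, gives $\|\phi_Z-\phi_{Z'}\|^2\leq4q^s/M\leq1/100$. If $Z'\neq Z$, then \eqref{eq:phi} gives $\|\phi_Z-\phi_{Z'}\|^2\geq2-\sqrt2$. Hence $Z'=Z$. \qed

\section{Large codes without a centre}

Let $K$ be a finite field of characteristic $2$. The maps $x\mapsto ax^2+bx$ on $K$ form a Gabidulin code \cite{gab}, and such a map has a one-dimensional kernel whenever $ab\neq0$. We add a border that gives the remaining nonzero maps a kernel of the same dimension. The use of squaring together with a border was suggested by Kantor's work on binary spreads and Kerdock sets \cite{kantor}.

\begin{construction}\label{con:binary}
Let $s\geq2$, $t\geq1$, $k=s+t$ and $K=\F_{2^{s-1}}$. Identify $\F_2^k$ with $K\times\F_2\times\F_2\times\F_2^{t-1}$. For $(a,b)\in K^2$ define
$$\Phi_{a,b}:\F_2^k\longrightarrow K^2,\qquad (x,y,z,w)\longmapsto(ax+by,\ ax^2+bx+az).$$
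The graphs of these maps form a $t$-intersecting code in $\mathcal G_2(k+2s-2,k)$ with $4^{s-1}$ codewords. It is not a sunflower, and for $s\geq4$ it has no centre.
\end{construction}

\proof Each $\Phi_{a,b}$ is $\F_2$-linear, and $\Phi_{a,b}-\Phi_{a',b'}=\Phi_{a-a',b-b'}$. So it suffices to compute the kernel of $\Phi_{a,b}$ for $(a,b)\neq(0,0)$. The coordinate $w$ is always free.

If $a\neq0$, the first component vanishes exactly when $x=by/a$. In that case $ax^2+bx=(b^2/a)(y^2+y)=0$, so the second component vanishes exactly when $z=0$. Thus $(x,y,z)$ is a multiple of $(b/a,1,0)$.

If $a=0$ and $b\neq0$, the two components force $y=0$ and $x=0$. Thus $(x,y,z)$ is a multiple of $(0,0,1)$.

In both cases the kernel has dimension $t$, so the code is $t$-intersecting. The kernels are not all equal, so it is not a sunflower.

Suppose that the code has a centre. By Proposition \ref{prop:class}, the centre contains the $(t-1)$-subspace of $w$-coordinates, which is common to all codewords. Factoring out this subspace, we may assume that $t=1$ and $k=s+1$. The code is not a sunflower, so \eqref{eq:size} gives $4^{s-1}<2^{s+2}$. Hence $s\leq3$. \qed

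\begin{remark}\label{rem:klein}{\rm
For general $q$, a classical example shows that the exponent $2s$ in Theorem \ref{thm:main} cannot be lowered beyond $3s/2$. Let $s$ be even and $Q=q^{s/2}$. The subspaces $x\wedge\F_Q^4$ of $\bigwedge^2\F_Q^4$, for $x\neq0$, are the planes of one class on the Klein quadric. Over $\F_q$ they form an equidistant code with $k=3s/2$, $t=s/2$ and $Q^3+Q^2+Q+1$ codewords.

This code is not a sunflower. By \eqref{eq:size}, a code with these parameters that has a centre and is not a sunflower has at most $(Q^5-1)/(Q^2-1)<Q^3+Q+1$ codewords. So the code has no centre.}
\end{remark}

\section{Consequences}

\subsection{The sunflower bound and Deza's conjecture}

\begin{theorem}\label{thm:N}
Let $1\leq t<k$ and $s=k-t$. For every prime power $q$,
$$A_q(k+s,2s,s)\leq N_q(k,t)\leq\max\{200q^{2s},\ A_q(k+s,2s,s)\}.$$
Suppose in addition that $q^{2t-k}\geq200$. Then every $t$-intersecting code with more than $q^k$ codewords is a sunflower or lies in a $(k+s)$-subspace. Moreover
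$$N_q(k,t)=A_q(k+s,2s,s),$$
and Conjecture $\ref{conj}$ holds.
\end{theorem}

\proof Take the annihilators of a largest partial $s$-spread in $\F_q^{k+s}$. They form a code of type $(s,0)$, which has more than $q^k$ codewords by \eqref{eq:spread}. If it were a sunflower, the partial spread would lie in a $2s$-subspace and have at most $q^s+1\leq q^k$ members. This proves the lower bound.

Let $\C$ be a $t$-intersecting code that is not a sunflower, with $|\C|\geq200q^{2s}$. By Theorem \ref{thm:main} and Proposition \ref{prop:class}, it has a type $(i,j)$ with $i\geq1$. If $j\geq1$, then $|\C|<2q^{k-1}\leq q^k$ by \eqref{eq:size}. If $j=0$, then $\C$ lies in a $(k+s)$-subspace and $|\C|\leq A_q(k+s,2s,s)$. This proves the upper bound.

The condition $q^{2t-k}\geq200$ is equivalent to $200q^{2s}\leq q^k$. So the description of the large codes and the value of $N_q(k,t)$ follow from the previous paragraph. Lastly,
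$$A_q(k+s,2s,s)\leq q^k+\frac{q^k-1}{q^s-1}\leq\frac{q^{k+1}-1}{q-1},$$
which is the conjectured bound. \qed

The additional hypothesis holds for every $q$ when $2t\geq k+8$, and for $q\geq200$ when $2t>k$. If it holds and $s$ divides $k$, then $N_q(k,t)=(q^{k+s}-1)/(q^s-1)$.

\begin{corollary}\label{cor:binary}
For all $1\leq t<k$,
$$\max\{4^{k-t-1},\,2^k\}\leq N_2(k,t)\leq\max\{200\cdot4^{k-t},\,2^{k+1}\}.$$
For $q=2$, Conjecture $\ref{conj}$ is true if $2t\geq k+8$ and false if $2t\leq k-3$.
\end{corollary}

\proof Combine Theorem \ref{thm:N}, \eqref{eq:spread} and Construction \ref{con:binary}. For the last claim, $4^{k-t-1}\geq2^{k+1}$ when $2t\leq k-3$. \qed

\subsection{Optimal equidistant codes}

Taking orthogonal complements preserves distances, so we may assume that $n\geq2k$.

\begin{theorem}\label{thm:optimal}
Let $n\geq2k$ and $q^{n-3k+2t}\geq200$. The largest size of a $t$-intersecting code in $\mathcal G_q(n,k)$ is $A_q(n-t,2s,s)$. If $n>2k$, every code of this size is a sunflower. If $n=2k$, every code of this size is a sunflower or the orthogonal of one.
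\end{theorem}

\proof A largest sunflower has $A_q(n-t,2s,s)>q^{n-k}\geq200q^{2s}$ codewords. So an optimal code $\C$ has a centre, and hence a type $(i,j)$. If $i=0$, it is a sunflower and we are done.

If $i\geq1$, then \eqref{eq:size} gives $q^{n-k}<2q^{k-j}$. This forces $n=2k$ and $j=0$. Then $\C$ is the orthogonal of a sunflower in $\mathcal G_q(n,k)$, so $|\C|\leq A_q(n-t,2s,s)$. \qed

\subsection{Linear rank-metric codes with one rank}

A linear space of $m\times l$ matrices has {\em constant rank} $s$ if all its nonzero members have rank $s$. In the terminology of \cite{lcf}, it is a linear rank-metric code with given ranks $\{0,s\}$. Gow \cite{gow} proved that its dimension is at most $\max\{m,l\}$ when $q>s$. Over $\F_2$ this bound can fail \cite{boston}.

Such a space $\mathcal D$ is a {\em compression space} if there are subspaces $R\subseteq\F_q^m$ and $T\subseteq\F_q^l$ with
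$$RA\subseteq T\ \text{ for all }A\in\mathcal D,\qquad (m-\dim R)+\dim T=s.$$

\begin{theorem}\label{thm:rank}
Let $q$ be any prime power, and let $\mathcal D\subseteq\F_q^{m\times l}$ have constant rank $s\geq1$. If $\dim\mathcal D\geq2s+8$, then $\mathcal D$ is a compression space and $\dim\mathcal D\leq\max\{m,l\}$.
\end{theorem}

\proof By \eqref{eq:lift}, the lifted code $\{W_A:A\in\mathcal D\}\subseteq\mathcal G_q(m+l,m)$ is equidistant with distance $2s$. It has at least $256q^{2s}$ codewords, so it has a unique centre $Z$.

For $A\in\mathcal D$, the linear automorphism $(u,v)\mapsto(u,v+uA)$ permutes the codewords. By uniqueness it fixes $Z$. Let $R$ be the projection of $Z$ to $\F_q^m$, and let $T=\{v:(0,v)\in Z\}$. Then $RA\subseteq T$. Since $\dim Z=\dim R+\dim T$ and $\dim(W_0\cap Z)\leq\dim R$, we have
$$s=d_S(W_0,Z)\geq(m-\dim R)+\dim T.$$
The right-hand side bounds the rank of every $A\in\mathcal D$, so equality holds. Thus $\mathcal D$ is a compression space.

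Let $(i,j)$ be the type of the lifted code. If $i\geq1$, then $|\mathcal D|<2q^m$ by \eqref{eq:size}. If $i=0$, then $|\mathcal D|\leq A_q(l+s,2s,s)<2q^l$. As $|\mathcal D|$ is a power of $q$, the dimension bound follows. \qed

If $\mathcal D$ is a compression space, then $R\oplus T$ is a centre of its lifted code. So for $s\geq4$, the maps $\Phi_{a,b}$ of Construction \ref{con:binary} form a space of constant rank $s$ and dimension $2s-2$ that is not a compression space. For $q=2$, the hypothesis of Theorem \ref{thm:rank} is therefore optimal up to the additive constant.

\section{Concluding remarks}

Theorem \ref{thm:main} and Proposition \ref{prop:class} reduce equidistant CDCs with at least $200q^{2s}$ codewords to pairs of partial spreads. The constant $200$ has not been optimized. For $t=1$, Theorem \ref{thm:old} has the same order and a better constant.

For $q=2$, the largest size of an equidistant code without a centre is now known up to a constant factor. For $q\geq3$ and even $s$, we know only that it lies between $q^{3s/2}$ and $200q^{2s}$. Construction \ref{con:binary} uses both the linearity of $x\mapsto x^2$ and the identity $y^2=y$, and we have no substitute for it over other fields. Whether Conjecture \ref{conj} holds for $q\geq3$ and $t\leq k/2$ remains open.

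\appendix
\section{Appendix}

\begin{center}
Table 1: Bounds on $N_2(k,t)$\vskip 2.5mm
\begin{tabular}{|c|c|c|c|}\hline
$(k,t)$ & Conjecture \ref{conj} & Theorem \ref{thm:old} & Sections 4 and 5\\ \hline
$(10,1)$ & $2047$ & $1045507$ & $N_2\geq65536$\\ \hline
$(20,5)$ & $2097151$ & $\approx1.1\times10^{12}$ & $2.6\times10^{8}<N_2<2.2\times10^{11}$\\ \hline
$(20,15)$ & $2097151$ & $\approx1.0\times10^{12}$ & $N_2=1082401$\\ \hline
$(24,16)$ & $33554431$ & $\approx2.8\times10^{14}$ & $N_2=16843009$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{bp} D. Bartoli and F. Pavese, A note on equidistant subspace codes, {\em Discrete Appl. Math.}, 198 (2016), 291--296.

\bibitem{brsv} D. Bartoli, A.-E. Riet, L. Storme and P. Vandendriessche, Improvement to the sunflower bound for a class of equidistant constant dimension subspace codes, {\em J. Geom.}, 112 (2021).

\bibitem{bdd} A. Blokhuis, M. De Boeck and J. D'haeseleer, On the sunflower bound for $k$-spaces, pairwise intersecting in a point, {\em Des. Codes Cryptogr.}, 90 (2022).

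\bibitem{boston} N. Boston, Spaces of constant rank matrices over $GF(2)$, {\em Electron. J. Linear Algebra}, 20 (2010), 1--5.

\bibitem{deza73} M. Deza, Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants, {\em Discrete Math.}, 6 (1973), 343--352.

\bibitem{deza74} M. Deza, Solution d'un probl\`eme de Erd\H{o}s--Lov\'asz, {\em J. Combin. Theory Ser. B}, 16 (1974), 166--167.

\bibitem{eisfeld} J. Eisfeld, On sets of $n$-dimensional subspaces of projective spaces intersecting mutually in an $(n-2)$-dimensional subspace, {\em Discrete Math.}, 255 (2002), 81--85.

\bibitem{er} T. Etzion and N. Raviv, Equidistant codes in the Grassmannian, {\em Discrete Appl. Math.}, 186 (2015), 87--97.

\bibitem{es09} T. Etzion and N. Silberstein, Error-correcting codes in projective spaces via rank-metric codes and Ferrers diagrams, {\em IEEE Trans. Inf. Theory}, 55 (2009), 2909--2919.

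\bibitem{gab} E. M. Gabidulin, Theory of codes with maximum rank distance, {\em Probl. Inf. Transm.}, 21 (1985), 1--12.

\bibitem{gr} E. Gorla and A. Ravagnani, Equidistant subspace codes, {\em Linear Algebra Appl.}, 490 (2016), 48--65.

\bibitem{gow} R. Gow, A dimension bound for constant rank subspaces of matrices over a finite field, arXiv preprint, 2015.

\bibitem{hk} D. Heinlein and S. Kurz, Asymptotic bounds for the sizes of constant dimension codes and an improved lower bound, arXiv:1705.03835.

\bibitem{kantor} W. M. Kantor, Spreads, translation planes and Kerdock sets I, {\em SIAM J. Algebraic Discrete Methods}, 3 (1982), 151--165.

\bibitem{kss} P. Keevash, A. Sah and M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{kk} R. K\"otter and F. R. Kschischang, Coding for errors and erasures in random network coding, {\em IEEE Trans. Inf. Theory}, 54 (2008), 3579--3591.

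\bibitem{lcf} S. Liu, Y. Chang and T. Feng, Parallel multilevel constructions for constant dimension codes, {\em IEEE Trans. Inf. Theory}, 66 (2020), 6884--6897.

\bibitem{skk} D. Silva, F. R. Kschischang and R. K\"otter, A rank-metric approach to error control in random network coding, {\em IEEE Trans. Inf. Theory}, 54 (2008), 3951--3967.

\end{thebibliography}

\end{document}
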